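\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathcal{S}_*}
\newcommand{\mscr}{\mathscr{M}}
\newcommand{\lscr}{\mathscr{L}}
\newcommand{\cscr}{\mathscr{C}}
\newcommand{\dscr}{\mathscr{D}}
\newcommand{\conn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Monadicity of the Bousfield--Kuhn functor\\ via iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldred, Heuts, Mathew and Meier proved that, for $n\geq 1$, the Bousfield--Kuhn functor $\Phi$ makes the $\infty$-category of $v_n$-periodic spaces monadic over $T(n)$-local spectra. We deduce this from one observation: for some $k$, the spectrum $\Phi(X)$ becomes a natural retract of $\Sigma^kL_{T(n)}\Sigma^\infty\Omega^kX$ once both are smashed with a suitable finite type $n$ spectrum. The proof needs neither Bousfield's unstable localizations $L_n^f$ nor an induction over cells.
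\end{abstract}

\section{Introduction}

Let $p$ be a prime. If one inverts the rational equivalences between simply connected pointed spaces, then by Quillen's theorem what remains is algebraic: it is the homotopy theory of connected differential graded Lie algebras over $\mathbb{Q}$.

Chromatic homotopy theory provides an analogue of this localization at each height $n\geq1$. Let $W$ be a finite type $n$ complex with a $v_n$ self-map $v\colon\Sigma^dW\to W$. A map of pointed spaces is a \emph{$v_n$-equivalence} if it induces an isomorphism on the periodic homotopy groups $v^{-1}\pi_*\Map_*(W,-)$. Inverting these maps produces an $\infty$-category $\mscr_n^f$. The Bousfield--Kuhn functor $\Phi$ assembles the periodic homotopy groups of a space into a $T(n)$-local spectrum, where $T(n)$ is the telescope of a $v_n$ self-map of a finite type $n$ spectrum. We give a simpler proof of the following result.

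\begin{thm}[Eldred--Heuts--Mathew--Meier \cite{EHMM}]\label{thm:main}
For every prime $p$ and every $n\geq1$, the functor $\Phi\colon\mscr_n^f\to\Sp_{T(n)}$ has a left adjoint $\Theta$ and induces an equivalence of $\infty$-categories
\[
\mscr_n^f\simeq\Alg_{\Phi\Theta}(\Sp_{T(n)}).
\]
\end{thm}

Heuts \cite{Heu21} went on to identify these algebras with spectral Lie algebras, completing the analogy with Quillen's theorem.

The proof in \cite{EHMM}, which is the only one we know of, has two parts. The first imports a model for $\mscr_n^f$ from \cite{Bou94,Bou01,Heu21}, built from the fibers of the maps $L_n^fX\to L_{n-1}^fX$ between nullifications. It requires the effect of nullification on periodic homotopy groups, the universal property of the model, and a description of its colimits. The second part shows that $\Map_*(W,-)$ preserves geometric realizations of highly connected spaces, by induction over the cells of $W$ and the Bousfield--Friedlander theorem \cite{BF}.

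We replace both parts by Proposition \ref{prop:retract}: for some integer $k$ and some finite type $n$ spectrum $R$,
\[
R\otimes\Phi(X)\quad\text{is a natural retract of}\quad R\otimes\Sigma^kL_{T(n)}\Sigma^\infty\Omega^kX.
\]
The proof consists of applying $\Phi$ to one commutative square. It follows that $\Phi$ preserves every colimit, and inverts every map, that $L_{T(n)}\Sigma^\infty\Omega^k$ does, and the theorem is then formal. Apart from the periodicity theorem and the defining properties of $\Phi$, which Kuhn \cite{Kuh08} establishes directly from it, we quote two classical facts about spaces. These are the existence of homology localizations and the equivalence between pointed connected spaces and group objects.

Several of the ideas are borrowed. The strategy of proving monadicity through geometric realizations is that of \cite{EHMM}. Applying $\Phi$ to the map $Y\to\Omega^\infty\Sigma^\infty Y$ is how Kuhn \cite{Kuh89,Kuh08} splits the localized counit $\Sigma^\infty\Omega^\infty E\to E$. That the homology of loop spaces detects $v_n$-equivalences goes back to Bousfield \cite{Bou94,Bou01}, and Barkan, Heuts and Shi \cite{BHS} prove much sharper statements of this kind than we need. We have not found the retraction above, or this use of it, in the literature.

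Section \ref{sec:cats} recalls $\Phi$ and introduces an $\infty$-category of spaces on which it is a right adjoint. Section \ref{sec:monads} records the form of the Barr--Beck argument that we use, and Section \ref{sec:proof} proves the theorem. All limits and colimits are $\infty$-categorical. We write $\Spc$ for pointed spaces, $\Spc\conn{k}$ for the $k$-connected ones, and $X\conn{k}$ for the $k$-connected cover of $X$. For a finite pointed complex $A$ we put $X^A=\Map_*(A,X)$ if $X$ is a pointed space and $E^A=DA\otimes E$ if $E$ is a spectrum, with $D$ the Spanier--Whitehead dual. Type $n$ objects are understood to be $p$-local. Since $n\geq1$, they are $p$-power torsion and hence also finite in the integral sense.

\section{The categories $\mscr_n^f$ and $\lscr_k$}\label{sec:cats}

We use the following standard facts about periodicity \cite{HS}; see also \cite[Section 2.3]{Kuh08}. Finite type $n$ spectra exist, each has a $v_n$ self-map of positive degree, such maps are $T(n)$-equivalences, and all their telescopes have the same Bousfield class. Consequently:
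\begin{itemize}
\item[$(*)$] If $F$ is a finite type $n$ spectrum, the endofunctor $F\otimes-$ of $\Sp_{T(n)}$ is conservative and preserves limits and colimits.
\end{itemize}
Indeed, $F\otimes E=0$ implies $T(n)\otimes E=0$, and $DF\otimes-$ is adjoint to $F\otimes-$ on both sides.

Let $v\colon\Sigma^dW\to W$ be a $v_n$ self-map of a finite type $n$ complex. Placing $X^W$ in every degree divisible by $d$, with structure maps $v^*\colon X^W\to\Omega^dX^W$, defines a spectrum $\Phi_v(X)$. Its homotopy groups are the periodic homotopy groups of $X$, and
\begin{equation}\label{eq:tel}
\Omega^\infty\Phi_v(X)\simeq\colim\bigl(X^W\xrightarrow{v^*}X^{\Sigma^dW}\xrightarrow{v^*}X^{\Sigma^{2d}W}\to\cdots\bigr).
\end{equation}
We write $\iota\colon X^W\to\Omega^\infty\Phi_v(X)$ for the map from the first term.

\begin{thm}[Bousfield, Kuhn; {\cite[Theorem 1.1]{Kuh08}}]\label{thm:BK}
There is a functor $\Phi\colon\Spc\to\Sp_{T(n)}$ with equivalences
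\[
\Phi(X)^W\simeq\Phi_v(X)\qquad\text{and}\qquad\Phi(\Omega^\infty E)\simeq L_{T(n)}E,
\]
natural in the pointed space $X$ and the spectrum $E$. The first holds for every $(W,v)$ as above.
\end{thm}

By $(*)$, the maps inverted by $\Phi$ are exactly the $v_n$-equivalences. They include the covers $X\conn{k}\to X$. The functor $\Phi_v$ preserves finite limits by construction, so $\Phi$ does too, again by $(*)$. In particular
\begin{equation}\label{eq:cotensor}
\Phi(X^A)\simeq\Phi(X)^A,
\end{equation}
naturally in both $X$ and the finite pointed complex $A$.

\begin{defn}
The $\infty$-category $\mscr_n^f=\Spc[v_n^{-1}]$ is obtained from $\Spc$ by universally inverting the $v_n$-equivalences. The induced functor $\mscr_n^f\to\Sp_{T(n)}$ is again denoted by $\Phi$.
\end{defn}

This is the universal property that characterizes $\mscr_n^f$ in \cite{EHMM}. That paper starts from $p$-local spaces, which makes no difference (Remark \ref{rem:plocal}).

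A space $Y$ is \emph{$T(n)$-local} if $\Map(-,Y)$ inverts $T(n)$-equivalences, that is, isomorphisms in $T(n)$-homology. If $Y$ is pointed, the same then holds for $\Map_*(-,Y)$. Every space admits a $T(n)$-equivalence to a $T(n)$-local space \cite{Bou75}.

\begin{defn}
For $k\geq0$, let $\lscr_k\subset\Spc\conn{k}$ be the full subcategory of those $X$ for which $\Omega^kX$ is $T(n)$-local.
\end{defn}

Both parts of the next lemma are classical. For (a) see \cite[Theorem 12.3]{May}. The argument for (b) is due to Bousfield \cite{Bou94} and Dror Farjoun \cite{Far}; compare \cite[Section 2.1]{BHS} for $k=1$. They have a common short proof.

\begin{lem}\label{lem:loops}
Let $k\geq0$.
\begin{itemize}
\item[(a)] The functor $\Omega^k\colon\Spc\conn{k}\to\Spc$ preserves geometric realizations.
\item[(b)] The inclusion $\lscr_k\subset\Spc\conn{k}$ has a left adjoint $L_k$, which preserves finite products, and $\Omega^kX\to\Omega^kL_kX$ is a $T(n)$-equivalence.
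\end{itemize}
\end{lem}

\begin{proof}
Recall that $\Spc\conn{k}$ is closed in $\Spc$ under colimits and finite products. We induct on $k$, taking $L_0$ to be $T(n)$-localization. It preserves connectedness because $T(n)$-equivalences are surjective on $\pi_0$. It preserves finite products because local spaces and $T(n)$-equivalences are both closed under them.

Looping identifies pointed connected spaces with group objects in spaces (\cite{Seg}, \cite[Lemma 7.2.2.11]{HTT}). Connected monoids are groups, so this restricts to an equivalence
\[
\Spc\conn{k+1}\simeq\Mon(\Spc\conn{k}).
\]
The right side is the $\infty$-category of simplicial objects $G_\bullet$ in $\Spc\conn{k}$ whose Segal maps $G_m\to G_1^m$ are equivalences for all $m\geq0$, and $X$ corresponds to a monoid with $G_1=\Omega X$.

Geometric realization commutes with finite products, so realizations of monoids are computed degreewise. Thus $\Omega\colon\Spc\conn{k+1}\to\Spc\conn{k}$ preserves realizations, which gives (a). Likewise, $L_k$ commutes with finite products and can be applied to monoids degreewise. This is a reflection onto the monoids with $G_1\in\lscr_k$, and these correspond to $\lscr_{k+1}$. The resulting functor $L_{k+1}$ preserves finite products, and $\Omega$ carries its unit to the unit of $L_k$. This gives (b).
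\end{proof}

The left adjoint of $\Phi$ is due to Bousfield \cite{Bou01}. The usual corepresentability argument (compare \cite[Proposition 6.11]{Heu20}) applies directly to $\lscr_k$.

\begin{prop}\label{prop:adjoint}
For every $k\geq0$, the functor $\Phi\colon\lscr_k\to\Sp_{T(n)}$ has a left adjoint.
\end{prop}

\begin{proof}
We must show that $\Map(E,\Phi(-))$ is corepresentable on $\lscr_k$ for all $E\in\Sp_{T(n)}$. The class of such $E$ is closed under colimits, since $\lscr_k$ is cocomplete by Lemma \ref{lem:loops}(b).

Choose any $(W,v)$ and consider the $k$-connected complex $V=\Sigma^kW$ with self-map $\Sigma^kv$. If $X\in\lscr_k$, all maps in the sequence \eqref{eq:tel} for $V$ are equivalences, because they arise by mapping suspensions of $v$ into the local space $\Omega^kX$. Hence, with $P=L_{T(n)}\Sigma^\infty V$, we have natural equivalences
\[
\Map(P,\Phi(X))\simeq\Omega^\infty\bigl(\Phi(X)^V\bigr)\simeq X^V\simeq\Map_*(L_kV,X).
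\]
So the class contains $P$. As $\Sigma^dP\simeq P$, it contains $\Sigma^jP$ for all $j\in\mathbb{Z}$. These objects detect equivalences by $(*)$, so they generate $\Sp_{T(n)}$ under colimits.
\end{proof}

\section{Monads and localizations}\label{sec:monads}

Let $G\colon\cscr\to\dscr$ be a functor with left adjoint $F$. Then $G$ factors as
\[
\cscr\xrightarrow{K}\Alg_{GF}(\dscr)\xrightarrow{U}\dscr,
\]
where the forgetful functor $U$ is conservative and $KF$ is the free algebra functor. One calls $G$ \emph{monadic} if $K$ is an equivalence; the functor $U$ itself is monadic. Every algebra is the geometric realization of a simplicial object of free algebras, its bar resolution, and $U$ preserves this colimit. For all this see \cite[Sections 4.7.2 and 4.7.3]{HA}.

The following is what the standard proof of the Barr--Beck--Lurie theorem gives when $G$ is not assumed conservative.

\begin{prop}\label{prop:BB}
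Suppose that $\cscr$ has geometric realizations and that $G$ preserves them. Then $K$ exhibits $\Alg_{GF}(\dscr)$ as the localization of $\cscr$ at the maps inverted by $G$.
\end{prop}

\begin{proof}
If $A=KFE$ is free, then $\Map(A,K(-))\simeq\Map(E,G(-))$ is corepresented by $FE$. By bar resolutions, $\Map(A,K(-))$ is then corepresentable for all $A$. So $K$ has a left adjoint $J$, and the unit $A\to KJA$ is an equivalence for free $A$. Both $U$ and $UKJ=GJ$ preserve the colimits of bar resolutions, and $U$ is conservative, so the unit is an equivalence for all $A$. Thus $J$ is fully faithful. By the dual of \cite[Proposition 5.2.7.12]{HTT}, $K$ is a localization at the maps it inverts, and these are the maps inverted by $G=UK$.
\end{proof}

\section{The functor $\Phi$ is monadic}\label{sec:proof}

We will apply Proposition \ref{prop:BB} to $\Phi\colon\lscr_k\to\Sp_{T(n)}$. Two things are still missing.

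\begin{prop}\label{prop:main}
There is an integer $k\geq1$ such that
\begin{itemize}
\item[(a)] $X\to L_kX$ is a $v_n$-equivalence for every $X\in\Spc\conn{k}$, and
\item[(b)] $\Phi\colon\lscr_k\to\Sp_{T(n)}$ preserves geometric realizations.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:main}]
By (a), every pointed space $X$ fits into a natural zigzag of $v_n$-equivalences
\begin{equation}\label{eq:zigzag}
X\longleftarrow X\conn{k}\longrightarrow L_k(X\conn{k}),
\end{equation}
and both maps are equivalences if $X\in\lscr_k$. So the inclusion of $\lscr_k$ induces an equivalence $\lscr_k[v_n^{-1}]\simeq\mscr_n^f$, with inverse induced by $X\mapsto L_k(X\conn{k})$.

Let $M$ be the monad of the adjunction in Proposition \ref{prop:adjoint}. By (b) and Proposition \ref{prop:BB},
\[
\mscr_n^f\simeq\lscr_k[v_n^{-1}]\simeq\Alg_M(\Sp_{T(n)}),
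\]
and these equivalences identify $\Phi$ with the forgetful functor. Hence $\Phi\colon\mscr_n^f\to\Sp_{T(n)}$ has a left adjoint $\Theta$ and is monadic, with $\Phi\Theta\simeq M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $k$ and $R$ from Proposition \ref{prop:retract} below. By Lemma \ref{lem:loops}, the functor
\[
R\otimes\Sigma^kL_{T(n)}\Sigma^\infty\Omega^k\colon\Spc\conn{k}\to\Sp_{T(n)}
\]
inverts the maps $X\to L_kX$ and preserves geometric realizations. A retract of an equivalence is an equivalence, so its retract $R\otimes\Phi$ has the same two properties. By $(*)$, so does $\Phi\colon\Spc\conn{k}\to\Sp_{T(n)}$. This proves (a). It also proves (b), since a realization in $\lscr_k$ is obtained by applying $L_k$ to the realization in $\Spc\conn{k}$.
\end{proof}

\begin{prop}\label{prop:retract}
There are an integer $k\geq1$ and a finite type $n$ spectrum $R$ such that $R\otimes\Phi$ is a retract of $R\otimes\Sigma^kL_{T(n)}\Sigma^\infty\Omega^k$ in the $\infty$-category of functors $\Spc\to\Sp_{T(n)}$.
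\end{prop}

The proof uses the following known observation; compare \cite[Lemma 3.5]{BHS}.

\begin{lem}\label{lem:iota}
For every $(W,v)$ and every pointed space $X$, the map $\iota\colon X^W\to\Omega^\infty\Phi_v(X)$ is a $v_n$-equivalence.
\end{lem}

\begin{proof}
Each map in \eqref{eq:tel} is inverted by $\Phi$. This follows from \eqref{eq:cotensor}, because $v$ is a $T(n)$-equivalence and $\Phi(X)$ is $T(n)$-local. Periodic homotopy groups commute with sequential colimits, so $\iota$ is a $v_n$-equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:retract}]
Let $R=Z\otimes DZ$ be the endomorphism ring of a finite type $n$ spectrum $Z$, with unit $u\colon\mathbb{S}\to R$. Both $R$ and $DR$ have type $n$. For $k$ large, $\Sigma^kDR$ is the suspension spectrum of a finite complex $W$, and both a $v_n$ self-map of $DR$ and the map $Du\colon DR\to\mathbb{S}$ are represented by maps of spaces
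\[
v\colon\Sigma^dW\to W\qquad\text{and}\qquad e\colon W\to S^k.
\]
Since $\iota\circ e^*$ maps to an infinite loop space, the adjunction between $\Sigma^\infty$ and $\Omega^\infty$ gives a commutative square, natural in $X$:
\[
\xymatrix{
\Omega^kX\ar[r]^-{e^*}\ar[d] & X^W\ar[d]^{\iota}\\
\Omega^\infty\Sigma^\infty\Omega^kX\ar[r] & \Omega^\infty\Phi_v(X).
}
\]
Apply $\Sigma^k\Phi$. By \eqref{eq:cotensor} and the choice of $e$, the top map becomes $u\otimes\Phi(X)$. The right map becomes an equivalence by Lemma \ref{lem:iota}, and Theorem \ref{thm:BK} identifies the lower left corner. We obtain a natural factorization of $u\otimes\Phi(X)$ as
\[
\Phi(X)\longrightarrow\Sigma^kL_{T(n)}\Sigma^\infty\Omega^kX\longrightarrow R\otimes\Phi(X).
\]
Now tensor with $R$ and compose with the multiplication $R\otimes R\to R$. By unitality, the resulting composite
\[
R\otimes\Phi(X)\longrightarrow R\otimes\Sigma^kL_{T(n)}\Sigma^\infty\Omega^kX\longrightarrow R\otimes\Phi(X)
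\]
is naturally homotopic to the identity.
\end{proof}

\begin{rem}\label{rem:plocal}
The objects of $\lscr_k$ are simply connected, and their homotopy groups are $p$-local because self-maps of spheres of degree prime to $p$ are $T(n)$-equivalences. So if $X$ is $p$-local, then so is every space in \eqref{eq:zigzag}. Inverting the $v_n$-equivalences among $p$-local pointed spaces therefore also yields $\lscr_k[v_n^{-1}]\simeq\mscr_n^f$.
\end{rem}

\begin{rem}
Lemma \ref{lem:loops}(b) and Propositions \ref{prop:adjoint} and \ref{prop:BB} only replace material that \cite{EHMM} quotes. If one grants Bousfield's model for $\mscr_n^f$ and the Barr--Beck--Lurie theorem, as is done there, it suffices to show that $\Phi$ preserves geometric realizations of sufficiently connected spaces. That is immediate from Proposition \ref{prop:retract} and Lemma \ref{lem:loops}(a).
\end{rem}

\end{document}
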